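\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{\bf Large time behavior for a quasilinear reaction-diffusion equation with a rapidly decaying weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large time behavior of nonnegative solutions to
$$
\partial_tu=\Delta u^m+(1+|x|)^{\sigma}u^p,\qquad N\geq3,\quad 1<p<m,\quad \sigma\leq-2 .
$$
For $\sigma<-2$, all bounded data give uniformly bounded solutions, and nontrivial data vanishing at infinity give solutions converging uniformly to the positive steady state $U$ that vanishes at infinity. If $u_0=o(U)$ as $|x|\to\infty$, then
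$$
\frac{u(x,t)}{U(x)}-F\Big(\frac{|x|}{\rho(t)}\Big)\to0\quad\hbox{uniformly in }\real^N,\qquad \rho^2=tU(\rho)^{m-1},
$$
where $F$ is a compactly supported self-similar profile. For compactly supported data, the radius of the support is asymptotic to $\xi_*\rho(t)$. The expansion law changes at $p=m(N+\sigma)/(N-2)$, where it has a logarithmic correction. For $\sigma=-2$ we prove convergence to a singular self-similar solution and grow-up at the rate $(\ln t)^{1/(m-p)}$, with the exact constant. This answers two questions of Iagar, Latorre and S\'anchez.
\end{abstract}

\noindent{\bf Mathematics Subject Classification 2020:} 35B33, 35B40, 35C06, 35K57, 35K65.

\smallskip

\noindent{\bf Keywords and phrases:} weighted reaction, convergence to equilibrium, self-similar profiles, free boundary, grow-up.

\section{Introduction}

The subject of this paper is the behavior as $t\to\infty$ of the solutions to
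\begin{equation}\label{eq1}
\partial_tu=\Delta u^m+a(x)u^p,\quad (x,t)\in\real^N\times(0,\infty),\qquad a(x)=(1+|x|)^{\sigma}.
\end{equation}
We always assume that
\begin{equation}\label{range}
N\geq3,\qquad 1<p<m,\qquad \sigma\leq-2,
\end{equation}
and that the initial condition $u_0=u(\cdot,0)$ satisfies
\begin{equation}\label{icond}
u_0\in C(\real^N)\cap L^\infty(\real^N),\qquad u_0\geq0,\qquad u_0\not\equiv0 .
\end{equation}

The source creates mass and the diffusion carries it away. Which effect prevails depends on the decay of the weight. For $-2<\sigma<0$ and $p<1-\sigma(m-1)/2$, compactly supported solutions grow like a power of $t$ and become self-similar \cite{ILS25}. For compactly supported weights, the alternative between boundedness and grow-up is studied in \cite{FdP18}.

The closest work to ours is that of Iagar, Latorre and S\'anchez \cite{ILS26}, on the range $\sigma<-2$. Their main theorem states that $C_1\leq\|u(t)\|_\infty\leq C_2$ for all $t>0$, with $C_1>0$, provided that $u_0=o(|x|^{(\sigma+2)/(m-p)})$ at infinity. When
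$$
p<p_c:=\frac{m(N+\sigma)}{N-2},
$$
they also find, up to multiplicative constants, the size of $u$ on compact sets and on outer sets, and the radius of its support. For $p\geq p_c$ their upper and lower estimates do not match. They leave open the convergence to an asymptotic profile, pointing out that no candidate is known for $p\geq p_c$. They also conjecture logarithmic grow-up for $\sigma=-2$. We settle both questions in the whole range \eqref{range}.

\medskip

\noindent\textbf{Main results.} We work with weak solutions, as in \cite{ILS26}, and write
$$
\cL v:=\partial_tv-\Delta v^m-av^p .
$$
We use the following standard facts \cite{AdB91,DB83,Su02}. For data \eqref{icond} there is a unique local bounded weak solution. It is continuous up to $t=0$ and can be continued as long as it stays bounded. Moreover, the comparison principle holds: if $\underline v,\overline v\geq0$ are bounded and continuous on $\real^N\times[t_1,t_2]$, their $m$-th powers have locally square integrable gradients, $\cL\underline v\leq0\leq\cL\overline v$ in the sense of distributions and $\underline v(t_1)\leq\overline v(t_1)$, then $\underline v\leq\overline v$. The notation $g\sim h$ means $g/h\to1$.

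For $\sigma<-2$ we set
\begin{equation}\label{exps}
\gamma=\min\Big\{\frac{|\sigma+2|}{m-p},\frac{N-2}{m}\Big\},\quad
\beta=\frac1{2+(m-1)\gamma},\quad \kappa=m\gamma(N-2-m\gamma).
\end{equation}
Thus $\gamma=|\sigma+2|/(m-p)$ and $\kappa>0$ if $p<p_c$, while $\gamma=(N-2)/m$ and $\kappa=0$ if $p\geq p_c$. By Brezis and Kamin \cite[Theorems 1 and 2]{BK92}, the problem
$$
-\Delta U^m=aU^p,\quad U>0\quad\hbox{in }\real^N,\qquad U(x)\to0\quad\hbox{as }|x|\to\infty,
$$
has exactly one solution. It is radial, and Lemma \ref{lem.U} shows that, as $r=|x|\to\infty$,
\begin{equation}\label{Uasy}
U(r)\sim Kr^{-\gamma}\ \hbox{ if }p\neq p_c,\qquad U(r)\sim Kr^{-\gamma}(\ln r)^{1/(m-p)}\ \hbox{ if }p=p_c .
\end{equation}
Here $K^{m-p}=1/\kappa$ if $p<p_c$, $K^{m-p}=\frac{m-p}{m(N-2)}$ if $p=p_c$, and $K^m=\frac1{N-2}\int_0^\infty r^{N-1}aU^p\,dr$ if $p>p_c$.

Our first result removes the decay assumption from the boundedness theorem of \cite{ILS26}, and replaces its two bounds by convergence.

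\begin{theorem}\label{th.conv}
Let $\sigma<-2$. Then $u$ is global,
\begin{equation}\label{bound}
u(x,t)^{m-p}\leq U(x)^{m-p}+\|u_0\|_\infty^{m-p},\qquad (x,t)\in\real^N\times(0,\infty),
\end{equation}
and $\liminf_{t\to\infty}\inf_x\,(u(x,t)-U(x))\geq0$. If $u_0(x)\to0$ as $|x|\to\infty$, then
$$
\lim_{t\to\infty}\|u(t)-U\|_\infty=0 .
$$
\end{theorem}

To describe the regions where $U$ is small, define $\rho(t)$ by $\rho^2=tU(\rho)^{m-1}$. By \eqref{Uasy},
\begin{equation}\label{rho}
\rho(t)\sim\begin{cases}
(K^{m-1}t)^{\frac{m-p}{|\sigma|(m-1)-2(p-1)}}, & p<p_c,\\[1mm]
\big(K^{m-1}t\,(\beta\ln t)^{\frac{m-1}{m-p}}\big)^{\frac{m}{N(m-1)+2}}, & p=p_c,\\[1mm]
(K^{m-1}t)^{\frac{m}{N(m-1)+2}}, & p>p_c.
\end{cases}
\end{equation}
In Proposition \ref{prop.prof} we construct a continuous function $F$ on $[0,\infty)$, with $F(0)=1$, decreasing on an interval $[0,\xi_*]$ and zero beyond it, such that $|x|^{-\gamma}F(|x|t^{-\beta})$ solves
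\begin{equation}\label{eq0}
\partial_tv=\Delta v^m+\kappa|x|^\sigma v^p,\qquad x\neq0 .
\end{equation}

\begin{theorem}\label{th.global}
Let $\sigma<-2$ and assume that $u_0(x)/U(x)\to0$ as $|x|\to\infty$. Then
\begin{equation}\label{global}
\lim_{t\to\infty}\ \sup_{x\in\real^N}\left|\frac{u(x,t)}{U(x)}-F\Big(\frac{|x|}{\rho(t)}\Big)\right|=0 .
\end{equation}
\end{theorem}

In particular, $u\sim U$ in every region $|x|=o(\rho(t))$, and
$$
\frac{u(\rho(t)y,t)}{U(\rho(t))}\to|y|^{-\gamma}F(|y|)\quad\hbox{uniformly for }|y|\geq\delta>0 .
$$
The assumption on $u_0$ is that of \cite{ILS26} if $p<p_c$, and it is weaker if $p\geq p_c$. It cannot be relaxed to $u_0=O(U)$: for $u_0=cU$ with $0<c\le 1$, comparison gives $u\geq cU$. For $p\geq p_c$ the reaction disappears from \eqref{eq0}. The outer profile is then a solution of the porous medium equation fed by a point source, of the kind found by Quir\'os and V\'azquez \cite{QV99} in exterior domains.

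For $\sigma=-2$ we need a result of Iagar and S\'anchez \cite[Theorem 1.1]{IS23}. The equation $\partial_tv=\Delta v^m+|x|^{-2}v^p$ has a unique compactly supported solution of the form $f(|x|t^{-1/2})$. Its profile is positive on an interval $(0,\xi_*)$, vanishes beyond it, and satisfies
\begin{equation}\label{fIS}
f(\xi)^{m-p}\sim\frac{m-p}{m(N-2)}|\ln\xi|\ \ (\xi\downarrow0),\qquad
f(\xi)^{m-1}\sim\frac{m-1}{4m}(\xi_*^2-\xi^2)\ \ (\xi\uparrow\xi_*).
\end{equation}
In this case we put $\rho(t)=\sqrt t$.

\begin{theorem}\label{th.crit}
Let $\sigma=-2$ and assume that $u_0(x)\to0$ as $|x|\to\infty$. Then $u$ is global and
\begin{equation}\label{crit}
\lim_{t\to\infty}\frac{1+u(x,t)}{1+f\big((1+|x|)t^{-1/2}\big)}=1\qquad\hbox{uniformly in }\real^N.
\end{equation}
In particular, locally uniformly in $x$,
$$
u(x,t)\sim\|u(t)\|_\infty\sim\Big[\frac{m-p}{2m(N-2)}\ln t\Big]^{1/(m-p)}\qquad\hbox{as }t\to\infty .
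$$
\end{theorem}

The last theorem locates the free boundary in all cases.

\begin{theorem}\label{th.supp}
Let $\sigma\leq-2$ and let $u_0$ be compactly supported. For every $\varepsilon\in(0,1)$ and all sufficiently large $t$,
$$
\{|x|\leq(1-\varepsilon)\xi_*\rho(t)\}\subset\{x:u(x,t)>0\}\subset\{|x|\leq(1+\varepsilon)\xi_*\rho(t)\}.
$$
\end{theorem}

By \eqref{rho}, the lower bound for the support obtained in \cite{ILS26} is not of the right order when $p\geq p_c$.

Descriptions by an inner and an outer scale are known for other problems of porous medium type, see \cite{BQV07,KRV10,QV99}. Here we do not match two expansions. We use $-\gamma^{-1}\ln U$ in place of $\ln|x|$ as the space variable, and obtain from the profile barriers which are valid in all of $\real^N$ and asymptotically exact. Multiplying by a constant and rescaling time, to gain a sign, is a familiar device, used for \eqref{eq1} in \cite{ILS25,ILS26}. We also borrow the substitution $U\mapsto U^{m-p}$ from \cite{BK92} and the homogeneity argument of B\'enilan and Crandall \cite{BC81}.

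\medskip

\noindent\textbf{Structure of the paper.} Section \ref{sec.stat} deals with the steady state and Section \ref{sec.prof} with the self-similar profiles. The barriers are built in Section \ref{sec.bar}, for $\sigma<-2$ and $\sigma=-2$ together. The theorems are proved in Sections \ref{sec.main} and \ref{sec.last}. Throughout, $q=p/m\in(0,1)$, $r=|x|$, and $c,C$ denote positive constants.

\section{The steady state and stationary supersolutions}\label{sec.stat}

In this section $\sigma<-2$ and $w=U^m$. Pointwise estimates for sublinear elliptic equations are well known \cite{BK92,CV16}. We include a proof of the exact asymptotics that we need.

\begin{lemma}\label{lem.U}
The function $U$ is of class $C^2$, radial, and $U'<0$ for $r>0$. It satisfies \eqref{Uasy}, $r^{N-2}U$ is nondecreasing, and
\begin{equation}\label{Uder}
rU'/U\to-\gamma,\qquad r^2aU^{p-m}\to\kappa\qquad\hbox{as }r\to\infty .
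\end{equation}
\end{lemma}

\begin{proof}
For radial $g\geq0$, the Newtonian potential of $ag^q$ is
$$
\cT g(r)=\frac1{N-2}\Big[r^{2-N}\int_0^r\xi^{N-1}ag^q\,d\xi+\int_r^\infty\xi\, ag^q\,d\xi\Big].
$$
Let $W=(1+r)^{-m\gamma}$ if $p\neq p_c$, and $W=(1+r)^{2-N}(\ln(e+r))^{1/(1-q)}$ if $p=p_c$. Then $\cT W/W$ has a limit $\ell\in(0,\infty)$ at infinity. Indeed:
\begin{itemize}
\item if $p<p_c$, then $aW^q\sim r^{-m\gamma-2}$ and $\ell=1/\kappa$;
\item if $p=p_c$, then $aW^q\sim r^{-N}(\ln r)^{q/(1-q)}$ and $\ell=(1-q)/(N-2)$;
\item if $p>p_c$, then $r^{N-1}aW^q$ is integrable and $\ell=\frac1{N-2}\int_0^\infty\xi^{N-1}aW^q\,d\xi$.
\end{itemize}
Since $\cT$ is monotone and $q$-homogeneous, $cW\leq\cT(cW)$ and $\cT(CW)\leq CW$ for $c$ small and $C$ large. Monotone iteration gives a fixed point between $cW$ and $CW$. It is a $C^2$ solution of $-\Delta w=aw^q$, so it equals $U^m$.

If $p>p_c$, \eqref{Uasy} follows directly from $w=\cT w$. If $p\leq p_c$, then $r^{2-N}=o(W)$, so bounded sets do not contribute to the asymptotics of $\cT w$. The upper and lower limits $\overline L,\underline L$ of $w/W$ therefore satisfy $\overline L\leq\ell\overline L^q$ and $\underline L\geq\ell\underline L^q$. Both equal $\ell^{1/(1-q)}$, which is \eqref{Uasy}.

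Inserting \eqref{Uasy} into $-r^{N-1}w'=\int_0^r\xi^{N-1}aw^q\,d\xi$ and into $r^2aU^{p-m}$ gives \eqref{Uder}. Finally $(r^{N-2}w)'=r^{N-3}\int_r^\infty\xi aw^q\,d\xi>0$, so $r^{N-2}U=(r^{N-2}w)^{1/m}r^{(N-2)(m-1)/m}$ is nondecreasing.
\end{proof}

\begin{lemma}\label{lem.S}
For $\varepsilon\geq0$ let $S_\varepsilon=(U^{m-p}+\varepsilon)^{1/(m-p)}$. Then $-\Delta S_\varepsilon^m\geq aS_\varepsilon^p$, and $\lambda S_\varepsilon$ is a supersolution to \eqref{eq1} for every $\lambda\geq1$.
\end{lemma}

\begin{proof}
We have $S_\varepsilon^m=g(w)$ with $g(w)=(w^{1-q}+\varepsilon)^{1/(1-q)}$. The derivative $g'(w)=(g(w)/w)^q$ is nonincreasing. Hence $-\Delta g(w)\geq g'(w)aw^q=ag(w)^q$. The last claim follows from $\lambda^m\geq\lambda^p$.
\end{proof}

Comparison with $S_\varepsilon$, for $\varepsilon=\|u_0\|_\infty^{m-p}$, shows that $u$ is global and proves \eqref{bound}.

\begin{lemma}\label{lem.BC}
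For every $t>0$, in the sense of distributions in $\real^N$,
\begin{equation}\label{BC}
-\Delta u^m(t)\leq au^p(t)+\frac{u(t)}{(m-1)t}.
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda>1$, the function $\lambda u(x,\lambda^{m-1}t)$ solves \eqref{eq1} with $\lambda^{m-p}a$ in place of $a$. It is thus a supersolution, and it lies above $u$. This means that $t^{1/(m-1)}u$ is nondecreasing in $t$, so $\partial_tu\geq-u/((m-1)t)$. Therefore \eqref{BC} holds in space-time distributions, and for each $t$ by continuity of $u$.
\end{proof}

\section{The self-similar profiles}\label{sec.prof}

If $\sigma<-2$, put $\mu=1/(m\gamma)$ and $\Phi(s)=F(e^s)$. If $\sigma=-2$, put
$$
\gamma=0,\quad\beta=\tfrac12,\quad\kappa=1,\quad\mu=N-2,\quad\Phi(s)=f(e^s).
$$
In both cases let $\psi=\Phi^m$ and $s_*=\ln\xi_*$. The equation for the profile is
\begin{equation}\label{ODE}
\psi''-m\gamma\psi'+\kappa P+\beta e^{s/\beta}\Phi'=0,\qquad P:=\mu(\psi'-m\gamma\psi)+\Phi^p .
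\end{equation}
Set $b=\kappa\mu-m\gamma=N-2-2m\gamma$ and $E=e^{s/\beta}$. Then
\begin{equation}\label{flux}
G:=\psi'+b\psi+\beta E\Phi\qquad\hbox{satisfies}\qquad G'=E\Phi-\kappa(\Phi^p-m\gamma\mu\psi).
\end{equation}

\begin{proposition}\label{prop.prof}
Let $\sigma<-2$. There are $s_*\in\real$ and a solution of \eqref{ODE} on $(-\infty,s_*)$ with $0<\psi<1$ and $\psi'<0$, such that $(\psi,\psi')\to(1,0)$ as $s\to-\infty$ and $(\psi,\psi')\to(0,0)$ as $s\to s_*$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The shooting family.} Since $m\gamma\mu=1$, we consider the autonomous system for $(\psi,\psi',E)$
$$
\psi''+\Big(b+\frac\beta mE\psi^{1/m-1}\Big)\psi'+\kappa(\psi^q-\psi)=0,\qquad E'=E/\beta .
$$
Identity \eqref{flux} holds for all its solutions. At the equilibrium $(1,0,0)$, the eigenvalues are $1/\beta$ and the roots $\lambda_-\leq0<\lambda_+$ of $\lambda^2+b\lambda=\kappa(1-q)$. (Note that $b<0$ if $\kappa=0$.) The local unstable manifold is a $C^1$ graph $\psi'=h(\psi,E)$ with $\partial_\psi h(1,0)=\lambda_+$. It contains the orbits with $\psi\equiv1$, so $h(1,E)=0$, and $h$ has the sign of $\psi-1$ near $(1,0)$.

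Fix $\varepsilon>0$ small. For $\nu\in[0,1]$, take the orbit on this manifold with $\psi(0)=1-\varepsilon(1-\nu)$ and $E(0)=\varepsilon\nu$. Let $(-\infty,s_\nu)$ be the maximal interval on which $\psi>0$. If $\nu<1$, then $\psi<1$ and $\psi'<0$ for $s\leq0$. These inequalities persist up to $s_\nu$, because
\begin{equation}\label{mono}
(e^{I}\psi')'=-\kappa e^I(\psi^q-\psi)\leq0,\qquad I'=b+\tfrac\beta mE\psi^{1/m-1}.
\end{equation}
By \eqref{flux}, $G'$ is bounded on bounded intervals, uniformly in $\nu$. So if $s_\nu<\infty$, then $\psi\to0$ and $\psi'\to G(s_\nu^-)\leq0$ as $s\to s_\nu$. Define
\begin{align*}
\Sigma_-&=\{\nu:\ s_\nu<\infty,\ G(s_\nu^-)<0\},\\
\Sigma_+&=\{\nu:\ G(\bar s)>0\hbox{ and }E(\bar s)>\kappa\Phi(\bar s)^{p-1}\hbox{ for some }\bar s<s_\nu\}.
\end{align*}

\noindent\textbf{Step 2. These sets are disjoint and open in $[0,1]$.} If $\nu\in\Sigma_+$, the inequality $E>\kappa\Phi^{p-1}$ persists after $\bar s$. Then $G'>0$ there, and $\nu\notin\Sigma_-$. The set $\Sigma_+$ is open by continuous dependence.

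Let $\nu_0\in\Sigma_-$, with $G(s_{\nu_0}^-)=-4g$, and let $L$ bound $|G'|$ on $[0,s_{\nu_0}+1]$ for all $\nu$. Put $d=\min\{1,g/L\}$. Choose $\bar s\in(0,s_{\nu_0})$ such that $G(\bar s)<-3g$, $|b|\psi(\bar s)<g$ and $\psi(\bar s)<gd$. The same inequalities hold for $\nu$ near $\nu_0$. For such $\nu$ we have $G<-2g$ and $\psi'<-g$ on $[\bar s,\bar s+d]$, as long as $\psi>0$. Hence $\nu\in\Sigma_-$.

\smallskip

\noindent\textbf{Step 3. The endpoints.} For $\nu=1$ we have $\psi\equiv1$ and $G=b+\beta E$, so $1\in\Sigma_+$. For $\nu=0$ we have $E\equiv0$, and $e^{bs}\psi'$ is negative and nonincreasing by \eqref{mono}. Thus $0\in\Sigma_-$ as soon as $\psi$ vanishes at a finite point. If $\kappa=0$, this is clear from $b<0$. If $\kappa>0$, then \eqref{mono} gives, for $s\geq1$ and as long as $\psi>0$,
$$
-\psi'(s)\geq\kappa\int_{s-1}^se^{b(\eta-s)}(\psi^q-\psi)(\eta)\,d\eta\geq c\,\psi(s)^q .
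$$
Since $q<1$, $\psi$ vanishes at a finite point.

\smallskip

\noindent\textbf{Step 4. Conclusion.} By connectedness, some $\nu\in(0,1)$ belongs to neither set. If $s_\nu=\infty$, then $G\leq0$ for large $s$, because $\nu\notin\Sigma_+$. This gives $\psi'\leq-(\beta E-|b|)\Phi\leq-\psi^{1/m}$ for large $s$, which is impossible for a positive function. So $s_\nu<\infty$, and $G(s_\nu^-)=0$ because $\nu\notin\Sigma_-$. A translation in $s$ makes $E=e^{s/\beta}$.
\end{proof}

We extend $\Phi$ by zero for $s\geq s_*$. The following properties are common to both cases.

\begin{lemma}\label{lem.prof}
Let $\sigma\leq-2$ and $c_*=\beta e^{s_*/\beta}$. Then:
\begin{enumerate}
\item[(i)] $\Phi'<0$ on $(-\infty,s_*)$, and $\psi'/\Phi\to-c_*$ as $s\uparrow s_*$;
\item[(ii)] for each $s_0<s_*$ there is $C$ such that $\Phi+|P|\leq C|\Phi'|$ on $[s_0,s_*)$;
\item[(iii)] $P/\Phi^p\to0$ and $\Phi'/\Phi\to0$ as $s\to-\infty$.
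\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma<-2$, Proposition \ref{prop.prof} gives the monotonicity, (iii), and $G(s_*^-)=0$.

Let $\sigma=-2$. Put $I(s)=(N-2)s+\frac1{2m}\int_{-\infty}^se^{2\eta}\Phi^{1-m}\,d\eta$, so that \eqref{ODE} reads $(e^I\psi')'=-e^I\Phi^p$. By \eqref{fIS}, $\psi$ grows like a power of $|s|$ as $s\to-\infty$. Hence $e^I\psi'$ has a finite limit at $-\infty$, and this limit must be zero. Thus
$$
-\psi'(s)=e^{-I(s)}\int_{-\infty}^se^I\Phi^p\,d\eta>0,\qquad -\psi'(s)\sim\frac{\Phi(s)^p}{N-2}\quad\hbox{as }s\to-\infty .
$$
This gives the monotonicity and (iii). By \eqref{flux}, $\psi'$ has the finite limit $G(s_*^-)$ at $s_*$. This limit is zero, since $\psi=o(s_*-s)$ by \eqref{fIS}.

In both cases $|G'|\leq C\Phi$ near $s_*$, so $|G(s)|\leq C(s_*-s)\Phi(s)$. Dividing the definition of $G$ by $\Phi$ completes (i). It follows that $|P|\leq C\Phi$ and $|\Phi'|\sim(c_*/m)\Phi^{2-m}$ near $s_*$, which gives (ii).
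\end{proof}

\section{Sub- and supersolutions}\label{sec.bar}

\subsection{An adapted space variable}

If $\sigma<-2$, let $V=U$ and $z=-\gamma^{-1}\ln U$. If $\sigma=-2$, let $V\equiv1$ and let $z$ be the radial $C^2$ solution of $\Delta z=(N-2)a$ with $z(0)=0$. In both cases $z'>0$ for $r>0$, and
\begin{equation}\label{zeq}
V=e^{-\gamma z},\qquad \Delta z=m\gamma B+\mu A,\qquad\hbox{where } A:=aV^{p-m},\quad B:=|\nabla z|^2 .
\end{equation}
As $r\to\infty$,
\begin{equation}\label{zasy}
rz'\to1,\qquad r^2A\to\kappa,\qquad \Lambda(r):=re^{-z(r)}\sim c(\ln r)^k,
\end{equation}
with $k>0$ if $p=p_c$ and $k=0$ otherwise. For $\sigma<-2$ this is Lemma \ref{lem.U}. For $\sigma=-2$ it follows from
$$
rz'=(N-2)r^{2-N}\int_0^r\xi^{N-1}a\,d\xi=1+O(r^{-1}\ln r).
$$
Since $A$ is continuous and positive, \eqref{zasy} implies that $|\kappa B-A|\leq C_0A$ in $\real^N$ for some $C_0$. (This is trivial if $\kappa=0$.)

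In both cases $\rho^2=tV(\rho)^{m-1}$. Put $\zeta(t)=z(\rho(t))$ and $\omega(t)=t\zeta'(t)/\beta$. Differentiating $2\ln\rho+(m-1)\gamma\zeta=\ln t$, we see that $\omega>0$ and $\omega(t)\to1$. Therefore, as $t\to\infty$,
\begin{equation}\label{shift}
\zeta(\lambda(t+t_0))-\zeta(t)\to\beta\ln\lambda,\qquad z(\xi\rho(t))-\zeta(t)\to\ln\xi,
\end{equation}
for all $\lambda>0$ and $t_0\in\real$, and locally uniformly in $\xi>0$.

For $\theta>0$ and a nonincreasing function $\Psi\geq0$, we define
\begin{equation}\label{ansatz}
v[\theta,\Psi](x,t)=\theta V(x)\Psi(s),\qquad s=z(x)-\zeta(\tau),\quad \tau=\theta^mt .
\end{equation}
Write $\chi=\Psi^m$ and $\omega=\omega(\tau)$. From \eqref{zeq} we get
$$
\Delta(V^m\chi)=V^m\big[B(\chi''-m\gamma\chi')+\mu A(\chi'-m\gamma\chi)\big].
$$
Hence $v=v[\theta,\Psi]$ satisfies
\begin{equation}\label{Lgen}
\frac{\cL v}{\theta^mV^m}=\frac{\beta\theta\omega|\Psi'|}{\tau V^{m-1}}-B(\chi''-m\gamma\chi')-\mu A(\chi'-m\gamma\chi)-\theta^{p-m}A\Psi^p .
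\end{equation}
Since $1/\beta=2+(m-1)\gamma$, the definition of $\rho$ gives
\begin{equation}\label{H}
Be^{s/\beta}=\frac{H}{\tau V^{m-1}},\qquad H:=\rho(\tau)^2Be^{2s}=(rz')^2\Big(\frac{\Lambda(\rho(\tau))}{\Lambda(r)}\Big)^2 .
\end{equation}
For $\Psi=\Phi$, we insert \eqref{ODE} and \eqref{H} into \eqref{Lgen} and obtain the basic identity
\begin{equation}\label{key}
\frac{\cL v}{\theta^mV^m}=\frac{\beta|\Phi'|}{\tau V^{m-1}}(\theta\omega-H)+(\kappa B-A)P+(1-\theta^{p-m})A\Phi^p .
\end{equation}

All the functions $\Psi$ used below are locally absolutely continuous, and $\chi'$ is locally absolutely continuous except for at most two downward jumps. Thus, for large $t$, the distribution $\cL v$ is the sum of its pointwise value and a nonnegative measure carried by the jumps. For $\Psi=\Phi$ there are no jumps, since $\psi'(s_*)=0$.

\begin{lemma}\label{lem.sign}
Let $\theta\neq1$, $s_0<s_*$ and $v=v[\theta,\Phi]$. For all sufficiently large $t$, we have $(\theta-1)\cL v\geq0$ in $\{s_0\leq s<s_*\}$. If $\theta<1$ or $\sigma=-2$, this holds in all of $\{s<s_*\}$.
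\end{lemma}

\begin{proof}
The third term in \eqref{key} always has the sign of $\theta-1$.

In $\{s_0\leq s<s_*\}$, the ratio $r/\rho(\tau)$ stays in a compact subset of $(0,\infty)$. By \eqref{zasy}, $H\to1$ and $\kappa B-A=o(B)$ uniformly there. So for large $t$ the first term in \eqref{key} has the sign of $\theta-1$, and by \eqref{H} its modulus is at least $cB|\Phi'|$. The second term is $o(B)|\Phi'|$ by Lemma \ref{lem.prof}(ii). This proves the first claim.

For the second claim we may decrease $s_0$. By Lemma \ref{lem.prof}(iii), we choose $s_0<0$ such that
$$
C_0|P|\leq\tfrac12|1-\theta^{p-m}|\Phi^p\quad\hbox{and}\quad|\Phi'|\leq C\Phi^p\qquad\hbox{for }s\leq s_0 .
$$
In $\{s\leq s_0\}$, the sum of the last two terms in \eqref{key} then has the sign of $\theta-1$ and modulus at least $cA\Phi^p$. It remains to examine the first term. Note that $r\leq\rho(\tau)$ in this region.

By \eqref{zasy}, for each $\eta>0$ there is $r_1$ such that $H\geq1-\eta$ whenever $r_1\leq r\leq\rho(\tau)$. If $\sigma=-2$, then $k=0$ and we may also require $H\leq1+\eta$. For $\eta$ small and $t$ large, the first term therefore has the sign of $\theta-1$ when $r\geq r_1$.

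Let now $r\leq r_1$. If $\theta<1$, the first term is at most $C\Phi^p/\tau$, since $H\geq0$. If $\sigma=-2$, its modulus is at most $C\Phi^p/\tau$, since $H$ is bounded. As $A\geq c$ for $r\leq r_1$, the other two terms prevail for large $t$.
\end{proof}

\subsection{Comparison from below}

\begin{proposition}\label{prop.low}
Let $u$ be a global solution and $\theta\in(0,1)$. There is $t_0\in\real$ such that $u(x,t)\geq v[\theta,\Phi](x,t+t_0)$ for all $x\in\real^N$ and all large $t$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.sign}, $v=v[\theta,\Phi]$ is a subsolution for $t\geq T$, if $T$ is large. Let $\phi=v(\cdot,T)$, which has compact support. Since $z$ is bounded below, Lemma \ref{lem.prof}(ii) gives
$$
\Delta\phi^m+a\phi^p\geq\partial_tv(\cdot,T)=\theta^{m+1}\zeta'(\theta^mT)V|\Phi'|\geq c\phi .
$$
Hence, for any smooth function $\lambda(t)$ with values in $(0,1]$,
$$
\cL(\lambda\phi)\leq\lambda'\phi-\lambda^m(\Delta\phi^m+a\phi^p)\leq(\lambda'-c\lambda^m)\phi .
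$$
Now $u$ is a supersolution of the porous medium equation, so it lies above a small Barenblatt solution. At some time it is therefore positive on the support of $\phi$, and $u\geq\lambda_0\phi$ for some $\lambda_0\in(0,1)$. The solution of $\lambda'=c\lambda^m$ starting from $\lambda_0$ reaches $1$ in finite time. By comparison, $u(t_1)\geq\phi$ for some $t_1$. A second comparison proves the claim with $t_0=T-t_1$.
\end{proof}

\subsection{Comparison from above}

Fix $\theta>1$. If $\sigma<-2$, fix also $M\in[1,\theta)$. If $\sigma=-2$, put $M=\infty$. Set
$$
\Psi_0=\min\{\Phi,M/\theta\}.
$$
To handle data without compact support, we attach a positive tail to $\Psi_0$.

\begin{lemma}\label{lem.sup}
The function $v[\theta,\Psi_0]$ is a supersolution for large $t$. For every small $\delta>0$ there is a nonincreasing function $\Psi_\delta$ such that $v[\theta,\Psi_\delta]$ is a supersolution for large $t$, $\Psi_\delta=\Psi_0$ where $\Psi_0\geq\delta$, and $\Psi_\delta(\infty)=\delta^2$. In particular $\Psi_\delta\leq\Phi+\delta$.
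\end{lemma}

\begin{proof}
Where $\Psi_0=M/\theta$, we have $v[\theta,\Psi_0]=MU$, which is a supersolution. Elsewhere Lemma \ref{lem.sign} applies. At the junction the derivative of $\Psi_0^m$ jumps downward. This proves the first claim.

Define $s_1$ by $\Phi(s_1)=\delta$, so that $s_1\to s_*$ as $\delta\to0$. Put $c_1=\theta^{1/4}c_*$ and
$$
J(y)=c_1(y-2\delta^2)_++\frac m\beta y^{m-1}(y-\delta^2),\qquad\delta^2\leq y\leq\delta .
$$
Let $\Psi=\Psi_\delta$ equal $\Psi_0$ for $s\leq s_1$, and solve $\chi'=(\Psi^m)'=-J(\Psi)$ for $s>s_1$. Then $\Psi$ decreases to $\delta^2$. As $\delta\to0$, we have $J(\delta)/\delta\to c_1>c_*$, while $-\psi'(s_1)/\delta\to c_*$. So $\chi'$ jumps downward at $s_1$ if $\delta$ is small. It remains to consider $s>s_1$, where
\begin{equation}\label{tail}
\chi''=J'(\Psi)|\Psi'|\leq\Big(c_1+\frac{m^2}\beta\delta^{m-1}\Big)|\Psi'|,\qquad|\chi'|\leq m\delta^{m-1}|\Psi'| .
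\end{equation}
We also have
\begin{equation}\label{tail2}
\Psi\leq2\beta e^{(s-s_1)/\beta}|\Psi'| .
\end{equation}
Indeed, $|\Psi'|\geq(\Psi-\delta^2)/\beta$, which gives \eqref{tail2} as long as $\Psi\geq2\delta^2$. After the point $s_2>s_1$ where $\Psi=2\delta^2$, we have exactly $\beta|\Psi'|=\Psi-\delta^2=\delta^2e^{-(s-s_2)/\beta}$, and \eqref{tail2} holds again.

In $\{s>s_1\}$ we have $r\geq c\rho(\tau)$. By \eqref{zasy}, $0<H\leq1+o(1)$ uniformly there. Thus, for large $t$, $\theta\omega/H\geq\theta^{1/2}$ and $A\leq(\kappa+1)B$. The third term in \eqref{Lgen} is nonnegative. Using \eqref{H}, \eqref{tail}, \eqref{tail2} and $\Psi^p\leq\delta^{p-1}\Psi$, we obtain
$$
\frac{\cL v}{\theta^mV^m}\geq B|\Psi'|e^{(s-s_1)/\beta}\Big[\theta^{1/2}\beta e^{s_1/\beta}-c_1-m^2\Big(\frac1\beta+\gamma\Big)\delta^{m-1}-2\beta(\kappa+1)\delta^{p-1}\Big].
$$
As $\delta\to0$, the bracket tends to $c_*(\theta^{1/2}-\theta^{1/4})>0$.
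\end{proof}

\begin{proposition}\label{prop.up}
Assume that, for some $t_1\geq0$, we have $u(t_1)\leq MV$ and $u(x,t_1)/V(x)\to0$ as $|x|\to\infty$. For every small $\delta>0$ there is $t_0\in\real$ such that
$$
u(x,t)\leq v[\theta,\Psi_\delta](x,t+t_0),\qquad x\in\real^N,\ t\geq t_1 .
$$
If $u(t_1)$ has compact support, one may take $\delta=0$.
\end{proposition}

\begin{proof}
Outside some ball, $u(t_1)\leq\theta\delta^2V\leq v[\theta,\Psi_\delta](\cdot,T)$ for every $T>0$. On that ball, $s\to-\infty$ uniformly as $T\to\infty$. So there $v[\theta,\Psi_\delta](\cdot,T)$ equals $MU$ for large $T$ if $\sigma<-2$, and tends uniformly to infinity if $\sigma=-2$. Hence $u(t_1)\leq v[\theta,\Psi_\delta](\cdot,T)$ in $\real^N$ for large $T$, and we conclude by comparison.
\end{proof}

\section{Proof of Theorems \ref{th.conv} and \ref{th.global}}\label{sec.main}

In this section $\sigma<-2$, so $\Phi$ is bounded and uniformly continuous. We write $y=y(x,t)=z(x)-\zeta(t)$. By \eqref{shift},
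\begin{equation}\label{shift2}
z(x)-\zeta(\theta^m(t+t_0))=y-m\beta\ln\theta+o(1)\qquad\hbox{as }t\to\infty,
\end{equation}
uniformly in $x$. Letting $\theta\uparrow1$ in Proposition \ref{prop.low}, we find, for all data \eqref{icond},
\begin{equation}\label{liminf}
\liminf_{t\to\infty}\ \inf_x\Big[\frac{u(x,t)}{U(x)}-\Phi(y)\Big]\geq0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th.conv}]
The bound \eqref{bound} was proved after Lemma \ref{lem.S}. Since $\Phi(y)\to1$ locally uniformly and $U$ vanishes at infinity, $U(1-\Phi(y))\to0$ uniformly. So \eqref{liminf} gives the lower estimate.

Assume now that $u_0$ vanishes at infinity, and let $\delta>0$. For $\lambda\geq1$ large, we have $u_0^{m-p}\leq\lambda U^{m-p}+(\delta/2)^{m-p}$. By Lemma \ref{lem.S}, the same inequality holds for $u(t)$. Thus there is $R$ such that $u(x,t)\leq\delta$ for $|x|\geq R$ and all $t$.

Fix $\varepsilon>0$ and let $\Theta=\limsup_{t\to\infty}\sup_xu/S_\varepsilon$, which is finite. If $\theta>\Theta$ and $t$ is large, then $u(t)\leq\theta S_\varepsilon$. Lemmas \ref{lem.S} and \ref{lem.BC} give
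$$
-\Delta\big(u^m(t)-\theta^pS_\varepsilon^m\big)\leq C/t .
$$
By the maximum principle in $\{|x|<R\}$,
$$
u^m(t)\leq\theta^pS_\varepsilon^m+\delta^m+CR^2/t .
$$
This also holds for $|x|\geq R$. Dividing by $S_\varepsilon^m$, we get $\Theta^m\leq\theta^p+\delta^m\varepsilon^{-m/(m-p)}$. Letting $\delta\to0$ and $\theta\downarrow\Theta$ yields $\Theta^m\leq\Theta^p$, that is, $\Theta\leq1$. Since $S_\varepsilon\to U$ uniformly as $\varepsilon\to0$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.global}]
\textbf{Step 1. An upper bound up to a factor.} There is $M\geq1$ with $u_0\leq MU$, and then $u\leq MU$ for all times. Apply Proposition \ref{prop.up} with $t_1=0$ and $\theta=2M$. For each $t$ it gives $\limsup_{|x|\to\infty}u(x,t)/U(x)\leq\theta\delta^2$, with $\delta$ arbitrarily small. Hence $u(t)=o(U)$ at infinity for each $t$. Let
$$
\Theta=\max\Big\{1,\ \limsup_{t\to\infty}\sup_x\frac{u(x,t)}{U(x)}\Big\}<\infty .
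$$
For any $\theta>M>\Theta$, Proposition \ref{prop.up} applies with some large $t_1$. We use \eqref{shift2} and $\Psi_\delta\leq\Phi+\delta$, and let first $\delta\to0$ and then $\theta\downarrow\Theta$. The result is
\begin{equation}\label{limsup}
\limsup_{t\to\infty}\ \sup_x\Big[\frac{u(x,t)}{U(x)}-\Theta\,\Phi(y-m\beta\ln\Theta)\Big]\leq0 .
\end{equation}

\noindent\textbf{Step 2. The factor equals one.} Suppose that $\Theta>1$. Since $p<m$, we can pick $\theta>\Theta$ with $\theta^p<\Theta^m$. Take $t$ so large that $u(t)\leq\theta U$, and write $\rho=\rho(t)$. Let $Q$ solve $-\Delta Q=U$ in $\{r<\rho\}$, with $Q=0$ for $r=\rho$. As $r^{N-2}U$ is nondecreasing and $U$ is decreasing,
$$
Q(r)=\int_r^\rho\xi^{1-N}\int_0^\xi\eta^{N-1}U\,d\eta\,d\xi\leq\frac12\int_r^\rho\xi U\,d\xi\leq\frac{\rho^2}4U(r)=\frac t4U(\rho)^{m-1}U(r).
$$
By Lemma \ref{lem.BC}, the function
$$
u^m(t)-\theta^pU^m-\frac{\theta}{(m-1)t}\,Q
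$$
is subharmonic in $\{r<\rho\}$. On the boundary it is at most $\theta^mU(\rho)^m$. Since $U(\rho)/U(r)=e^{\gamma y}$, the maximum principle gives
$$
\Big(\frac uU\Big)^m\leq\theta^p+\theta^me^{m\gamma y}+\frac{\theta}{4(m-1)}e^{(m-1)\gamma y}\qquad\hbox{for }y\leq0 .
$$
So there are $\bar y<0$ and $\Theta'<\Theta$ such that $u/U\leq\Theta'$ in $\{y\leq\bar y\}$ for all large $t$. On the other hand, \eqref{limsup} gives
$$
\limsup_{t\to\infty}\ \sup_{\{y\geq\bar y\}}\frac uU\leq\Theta\,\Phi(\bar y-m\beta\ln\Theta)<\Theta .
$$
These two bounds contradict the definition of $\Theta$. Hence $\Theta=1$.

\smallskip

\noindent\textbf{Step 3. Conclusion.} By \eqref{liminf} and \eqref{limsup}, $u/U-\Phi(y)\to0$ uniformly. By \eqref{shift}, for $|x|=\xi\rho(t)$ we have $\Phi(y)\to F(\xi)$ locally uniformly in $\xi>0$. These functions of $\xi$ are nonincreasing with values in $[0,1]$, and $F$ is continuous with $F(0)=1$ and $F(\infty)=0$. The convergence is therefore uniform in $\xi\geq0$, which proves \eqref{global}.
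\end{proof}

\noindent\textbf{Remark.} The proof applies to any profile with the properties in Proposition \ref{prop.prof}. Since the limit in \eqref{global} determines $F$, this profile is unique.

\section{Proof of Theorems \ref{th.crit} and \ref{th.supp}}\label{sec.last}

\begin{proof}[Proof of Theorem \ref{th.crit}]
Here $V\equiv1$ and $M=\infty$, so Proposition \ref{prop.up} applies with $t_1=0$ and any $\theta>1$. Its barrier is bounded on bounded time intervals, hence $u$ is global and Proposition \ref{prop.low} applies too. Put $\bar s=\ln\big((1+|x|)t^{-1/2}\big)$ and, for the time shift $t_0$ given by either proposition,
$$
h_\theta(x,t)=z(x)-\zeta(\theta^m(t+t_0))-\bar s .
$$
For all large $t$, the two propositions give
\begin{equation}\label{sand}
u\geq\theta\,\Phi(\bar s+h_\theta)\ \hbox{ if }\theta<1,\qquad u\leq\theta\,\Phi(\bar s+h_\theta)+\theta\delta\ \hbox{ if }\theta>1 .
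\end{equation}

By \eqref{zasy} with $k=0$, $z(r)-\ln(1+r)$ has a finite limit at infinity. Thus $h_\theta$ is bounded for large $t$, and it tends to $-\frac m2\ln\theta$ as $|x|,t\to\infty$. Choose $R$ such that $|h_\theta|\leq m|\ln\theta|$ for $|x|\geq R$ and $t$ large.

Let $g=\ln(1+\Phi)$. By Lemma \ref{lem.prof}(iii), $g'\to0$ at $-\infty$. So $g$ is uniformly continuous on $\real$, and we denote by $\varpi$ its modulus of continuity. For $|x|\leq R$ we have $\bar s\to-\infty$, hence $g(\bar s+h_\theta)-g(\bar s)\to0$ uniformly there. Altogether,
$$
\limsup_{t\to\infty}\ \sup_x|g(\bar s+h_\theta)-g(\bar s)|\leq\varpi(m|\ln\theta|).
$$
Letting $\delta\to0$ and $\theta\to1$ in \eqref{sand}, we conclude that $\ln(1+u)-g(\bar s)\to0$ uniformly. This is \eqref{crit}. The grow-up rate follows from \eqref{fIS} and the monotonicity of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.supp}]
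The positivity set of $v[\theta,\Phi](\cdot,t+t_0)$, and also that of $v[\theta,\Psi_0](\cdot,t+t_0)$, is the ball $\{z(x)<s_*+\zeta(\theta^m(t+t_0))\}$. By \eqref{shift}, its radius is $(\theta^{m\beta}\xi_*+o(1))\rho(t)$. The first inclusion therefore follows from Proposition \ref{prop.low} with $\theta<1$ close to $1$.

If $\sigma=-2$, the second inclusion follows from Proposition \ref{prop.up} with $t_1=0$, $\delta=0$ and $\theta>1$ close to $1$.

If $\sigma<-2$, that proposition with $t_1=0$, $\delta=0$ and large $M<\theta$ shows that $u(t)$ has compact support for each $t$. Now take any $\theta>M>1$. By Theorem \ref{th.global}, $u(t_1)\leq MU$ for some $t_1$. We apply Proposition \ref{prop.up} at that time with $\delta=0$, and choose $\theta$ close to $1$.
\end{proof}

\section*{Final discussion: open questions}

\noindent\textbf{1. Low dimensions.} The dimensions $N=1,2$, which are the subject of the remaining open question in \cite{ILS26}, are not treated here. There is no bounded positive steady state in these dimensions, and the variable $z$ would have to be chosen differently.

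\medskip

\noindent\textbf{2. Rate of convergence.} For compactly supported data and $\sigma<-2$, Theorem \ref{th.supp} implies that $\|u(t)-U\|_\infty\geq cU(\rho(t))$ for large $t$. We do not know the exact rate.

\medskip

\noindent\textbf{3. Critical tails.} If $u_0\sim\ell U$ at infinity with $\ell>0$, we expect \eqref{global} to hold with a solution of \eqref{ODE} joining $1$ to $\ell$. We have not proved this.

\end{document}
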